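\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Local structure in dimension two]
{A short proof of the local structure theorem for two-dimensional spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nagano, Shioya and Yamaguchi that describes small balls in a two-dimensional geodesically complete space with curvature bounded above as finite unions of Lipschitz disks, and their singular sets as finite unions of Lipschitz arcs. Ruled surfaces are replaced by a betweenness relation on metric spheres, and the curvature bound for the disks is obtained by bisecting closed curves.
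\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout this paper, $X$ is a two-dimensional metric space of curvature $\le\kappa$ that is locally compact and geodesically complete. Our subject is the shape of a small ball in $X$. An example of Kleiner (see \cite[Example 4.4]{NSY}) shows that such a ball need not admit a triangulation. Hence the theories of surfaces by Alexandrov--Zalgaller \cite{AZ} and of polyhedra by Burago--Buyalo \cite{BB} do not cover it. In all dimensions, Lytchak--Nagano \cite{LN} proved that the singular set is rectifiable and determined the homotopy type of small spheres. The full description in dimension two is due to Nagano--Shioya--Yamaguchi \cite{NSY}. The aim of this paper is a short and elementary proof of their main theorem.

We write $B(p,r)$ and $S(p,r)$ for the closed ball and the sphere, and $\Sigma_p$ for the space of directions at $p$. The singular set $\mathcal S(X)$ consists of the points with no neighborhood homeomorphic to a disk. Let $D^2(\ell;r)$ be the closed $r$-ball about the vertex $O$ of the Euclidean cone over $\R/\ell\Z$. A map $f\colon D^2(\ell;r)\to B(p,r)$ is \emph{proper} if $f^{-1}(S(p,r))=\partial D^2(\ell;r)$. Finally, $2\pi\sn_\kappa(r)$ is the length of a circle of radius $r$ in the model plane $M^2_\kappa$.

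\begin{thm}[{\cite[Theorem 1.1]{NSY}}]\label{thm:main}
Suppose that $\Sigma_p$ is a connected graph. Then there are $r_0>0$ and a function $\tau_p(r)$, tending to $0$ as $r\to0$, with the following property. For $0<r\le r_0$, the ball $B(p,r)$ is covered by the images of finitely many proper Lipschitz immersions $f_i\colon D^2(\ell_i;r)\to B(p,r)$, $\ell_i\ge2\pi$, which may be branched at $f_i^{-1}(p)=\{O\}$, such that:
\begin{enumerate}
\item Each $\im f_i$ is a $\CAT(\kappa)$-space in its length metric.
\item If $f_i$ is not an embedding, then $\ell_i\ge4\pi$, and $f_i(\partial D^2(\ell_i;r))$ consists of two circles of length $\ge2\pi\sn_\kappa(r)$ connected by a possibly degenerate arc.
\item If $f_i$ is an embedding, its bi-Lipschitz constant is less than $1+\tau_p(r)$. Otherwise the same bound holds locally away from $O$.
\end{enumerate}
Moreover, $\mathcal S(X)\cap B(p,r)$ is the union of finitely many simple Lipschitz arcs from $p$ to $S(p,r)$.
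\end{thm}

\begin{rem}\label{rem:statement}
(a) In \cite{NSY} the length bound in (2) is written as $2\pi r$. For $\kappa\le0$ this follows from the bound above. For $\kappa>0$ it has to be corrected as above. Indeed, let $p$ be a pole of the spherical suspension over two circles of length $2\pi$ joined by an arc. The only circles in $S(p,r)$ have length $2\pi\sin r$, and they do not cover $S(p,r)$, so some $f_i$ is not an embedding.

(b) In (2), either the two circles are disjoint and the arc joins them, or the arc is their intersection. When $\Sigma_p$ is a figure eight, its vertex can split in $S(p,r)$ into two vertices of order three, as in Kleiner's example. Which case arises then depends on how the four edges are paired, in the construction of \cite{NSY} as well as in ours.

(c) We prove (3) for the metric of $X$. This implies (3) for the length metric of $\im f_i$.
\end{rem}

In \cite{NSY}, the disks are assembled from thin ruled surfaces. That proof uses Alexandrov's theorem on pull-back metrics, a detailed study of ruling geodesics to identify the pull-back metric with the length metric, a convergence theorem for the bi-Lipschitz estimate, and polyhedral approximation for the branched disks. Later, Lytchak--Stadler \cite{LS} proved that a closed, Lipschitz connected subset with $H_1=0$ of a contractible two-dimensional $\CAT(\kappa)$-space is $\CAT(\kappa)$; Ricks \cite{Ri} had treated complexes. Their theorem can replace the polyhedral approximation \cite[Remark 7.5]{NSY}. It does not construct the disks, however, and it rests on supports of homology classes and a delicate cutting lemma. None of these results is used here.

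Our proof runs as follows. For three nearby points of a small sphere $S(p,t)$, each angle of their triangle is almost $0$ or almost $\pi$. We say that $x$ lies between $y$ and $z$ if $\angle yxz\ge\pi/2$. The triangle inequality for angles shows that this relation behaves like betweenness in a tree. We define a sector as the set of points lying between two geodesics from $p$, and the first variation formula gives it almost Euclidean coordinates. A union of sectors at a vertex of $\Sigma_p$ is \emph{level-convex}: it contains the geodesic between any two of its points at equal distance from $p$. We prove that level-convexity alone implies the $\CAT(\kappa)$ property, in any dimension (Theorem \ref{thm:level}).

Several ideas are borrowed. The plan of joining sectors along loops of $\Sigma_p$, and of finding the singular arcs where three sectors meet, is that of \cite{NSY}. The estimates of Section \ref{sec:basic} are versions of known strainer estimates from \cite{LN} and \cite[Section 2]{NSY}; we include their proofs. The scheme of cutting a curve along geodesics, gluing majorizations and passing to a limit is that of \cite{LS}. What we add to it is the choice of a bisecting chord, which makes a cutting lemma unnecessary. For related work on fibers of strainer maps that are trees, see Nagano \cite{Na}.

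Section \ref{sec:basic} contains the angle estimates and Section \ref{sec:level} the curvature criterion. The sectors are constructed in Section \ref{sec:sector}. We prove (1)--(3) of Theorem \ref{thm:main} in Section \ref{sec:fill}, and the assertion on $\mathcal S(X)$ in Section \ref{sec:sing}.

\section{Basic estimates in $\CAT(\kappa)$-spaces}\label{sec:basic}

Our general reference is \cite{BH}. We write $|x,y|$ for the distance, $[x,y]$ for the geodesic, $\up_x^y$ for its direction at $x$, and $D_\kappa$ for the diameter of $M^2_\kappa$. Fix a compact $\CAT(\kappa)$-ball $B=B(p,R_0)$ with $R_0<D_\kappa/4$. In $B$, geodesics are unique, distance functions are convex, and angles are upper semicontinuous.

At an interior point $x$ of $B$, every direction is that of a geodesic, and $\Sigma_x$ is a compact, geodesically complete $\CAT(1)$-space of dimension $\le1$ (\cite{Kl}, \cite[Section 5]{LN}). Thus its components are points or finite graphs without endpoints, and every circle in it has length $\ge2\pi$. The angle is the path distance truncated at $\pi$, and locally injective paths of length $\le\pi$ are shortest. A \emph{vertex} is a point of order $\ge3$.

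For distinct $q,x,y\in B$, convexity and the first variation formula give
\begin{equation}\label{eq:slope}
-\cos\angle qxy\ \le\ m_q(x,y):=\frac{|q,y|-|q,x|}{|x,y|}\ \le\ \cos\angle qyx .
\end{equation}
In particular,
\begin{equation}\label{eq:obtuse}
\begin{gathered}
\angle qyx\le\pi-\angle qxy,\\
\angle qxy\ge\pi/2\ \Longrightarrow\ |q,y|\ge\max\{|q,x|,|x,y|\}.
\end{gathered}
\end{equation}

Let $\delta>0$ be small. The letter $\tau$ stands for any real quantity whose absolute value is bounded by a function of $\delta$ alone that tends to $0$ with $\delta$. It may change from one occurrence to the next. We write $u\approx v$ for $u-v=\tau$. The constants in $O(\delta)$ are absolute.

Choose $R=R(\delta)<R_0/10$ so small that, for points of $B(p,2R)$,
\begin{gather}
|y,z|^2\ge(1-\delta)\bigl(|x,y|^2+|x,z|^2-2|x,y||x,z|\cos\angle yxz\bigr),\label{eq:hinge}\\
\Bigl|\,|x,y|-\sqrt{t^2+u^2-2tu\cos\angle xpy}\,\Bigr|\le\delta^2\max\{t,u\},\label{eq:cone}
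\end{gather}
where $t=|p,x|$ and $u=|p,y|$. Inequality \eqref{eq:hinge} is the hinge comparison, since small balls of $M^2_\kappa$ are almost Euclidean. To obtain \eqref{eq:cone}, consider the compact family of pairs of geodesics from $p$ to $S(p,R_0)$. The comparison angle of their points at distance $s$ from $p$ decreases to their angle as $s\to0$. The angle is continuous on this family, so the convergence is uniform by Dini's theorem. As every geodesic from $p$ extends to $S(p,R_0)$, \eqref{eq:cone} follows. By \eqref{eq:hinge},
\begin{equation}\label{eq:small}
|y,z|=\tau|x,y|\ \Longrightarrow\ \angle yxz\approx0 .
\end{equation}

\begin{lem}\label{lem:slope}
Let $x\ne y$ and $q,q'\notin\{x,y\}$ be points of $B$. If $\angle qxq'\approx\pi$ and $\angle qyq'\approx\pi$, then
\[
m_q(x,y)\approx-\cos\angle qxy,\qquad m_q(x,y)+m_{q'}(x,y)\approx0 .
\]
\end{lem}

\begin{proof}
Since $\angle qxy+\angle q'xy\ge\pi-\tau$, we have $\cos\angle qxy+\cos\angle q'xy\le\tau$, and likewise at $y$. Adding \eqref{eq:slope} for $q$ and $q'$ gives
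\[
-\tau\le-\cos\angle qxy-\cos\angle q'xy\le m_q+m_{q'}\le\tau .
\]
So the left inequality in \eqref{eq:slope} is an equality up to $\tau$.
\end{proof}

We call $w\in\Sigma_x$ \emph{vertical} if $\angle(\up_x^p,w)\approx\pi/2$.

\begin{lem}\label{lem:radial}
If $x,y\in B(p,R)\setminus\{p\}$ are distinct and $\angle xpy\approx0$, then $m_p(x,y)\approx-\cos\angle pxy$. In particular, $\up_x^y$ is vertical if $|p,x|=|p,y|$.
\end{lem}

\begin{proof}
Extend $[p,x]$ and $[p,y]$ to points $x',y'\in S(p,2R)$. Then $|x',y'|=\tau R$ by \eqref{eq:cone}, so $\angle x'yy'\approx0$ and $\angle pyx'\approx\pi$. Apply Lemma \ref{lem:slope} with $q=p$ and $q'=x'$.
\end{proof}

\begin{lem}\label{lem:perp}
Let $x\in B(p,R)\setminus\{p\}$ and $\xi=\up_x^p$. If $w\in\Sigma_x$ is vertical, then for every $v\in\Sigma_x$,
\[
\cos^2\angle(v,\xi)+\cos^2\angle(v,w)\approx1 .
\]
In particular, two vertical directions make an angle $\approx0$ or $\approx\pi$.
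\end{lem}

\begin{proof}
Let $A$ be the set of directions at angle $\pi$ from $\xi$. Each of them gives an extension of $[p,x]$ to $S(p,2R)$. By \eqref{eq:cone}, the endpoints of two such extensions are at most $2\delta^2R$ apart. Hence $\operatorname{diam}A\le\delta$ by \eqref{eq:hinge}.

Extend the segment from $\xi$ to $w$ to a shortest path $\mu\colon[0,\pi]\to\Sigma_x$. Suppose $\mu(s)$ is a vertex, $0<s<\pi$. Leaving it by a third edge and continuing for length $\pi-s$, we reach a point of $A$. This point is joined to $\mu(\pi)$ by a locally injective path of length $2(\pi-s)$, and by a shortest path of length $\le\delta$. The two paths either coincide or together contain a circle. So $s\ge\pi-\delta/2$ or $s\le\delta/2$.

Put $\alpha=\angle(v,\xi)$. If $v$ lies on $\mu$, then $\angle(v,w)\approx|\alpha-\pi/2|$. Otherwise every path from $w$ to $v$ passes within $\delta$ of $\xi$ or of $\mu(\pi)$. Also $\angle(v,\mu(\pi))\approx\pi-\alpha$, because $v$ lies in $A$ or on a shortest path of length $\pi$ from $\xi$ to $A$. Thus $\angle(v,w)\approx\pi/2+\min\{\alpha,\pi-\alpha\}$. In both cases $|\cos\angle(v,w)|\approx\sin\alpha$.
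\end{proof}

\section{Level-convex sets}\label{sec:level}

This section uses neither the dimension nor the geodesic completeness of $X$. A closed rectifiable curve $\Gamma$ is \emph{majorized in} a set $N$ if there are a compact convex set $C\subset M^2_\kappa$, possibly degenerate, and a $1$-Lipschitz map $C\to N$ that sends the boundary curve of $C$ to $\Gamma$ preserving arc length. We need three classical facts.
\begin{itemize}
\item \emph{Majorization} (\cite{Re}, see also \cite{AKP}). Every closed curve of length $<2D_\kappa$ in a $\CAT(\kappa)$-space is majorized in that space.
\item \emph{Gluing} (\cite[II.11.1]{BH}). Two $\CAT(\kappa)$-spaces glued along isometric complete convex subsets form a $\CAT(\kappa)$-space.
\item \emph{Four-point condition} (\cite[II.1.11]{BH}). A complete geodesic space is $\CAT(\kappa)$ if, for each quadrilateral of perimeter $<2D_\kappa$, some quadrilateral in $M^2_\kappa$ has the same side lengths and diagonals at least as long.
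\end{itemize}

\begin{thm}\label{thm:level}
Let $E\subset B$ be a closed set in which any two points are joined by a rectifiable curve. Suppose there is a continuous function $h\colon E\to\R$ such that $[x,y]\subset E$ whenever $h(x)=h(y)$. Then $E$ is a $\CAT(\kappa)$-space in its length metric $d_E$.
\end{thm}

\begin{proof}
Let $N_\epsilon$ be the closed $\epsilon$-neighborhood of $E$ in $B$. Since $B$ is compact and uniquely geodesic, there is $\eta>0$ such that $|x,z|+|z,y|\le|x,y|+2\eta$ forces $z$ to lie within $\epsilon$ of $[x,y]$. We claim that every closed curve $\Gamma$ in $E$ of length $L<2D_\kappa$ is majorized in $N_\epsilon$. The proof is by induction on $\lfloor L/\eta\rfloor$.

Parametrize $\Gamma$ by arc length. By the intermediate value theorem, there are points $x=\Gamma(s)$ and $y=\Gamma(s+L/2)$ with $h(x)=h(y)$. Then $[x,y]\subset E$.

Suppose $|x,y|\ge L/2-\eta$; this includes the case $L<\eta$. Take any majorization $F\colon C\to B$ of $\Gamma$, and let $\bar x,\bar y\in\partial C$ correspond to $x,y$. For $\bar z\in C$, the triangle $\bar x\bar y\bar z$ lies in $C$, so its perimeter is at most $L$. Hence
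\[
|x,F(\bar z)|+|F(\bar z),y|\le L-|x,y|\le|x,y|+2\eta ,
\]
and $F(C)\subset N_\epsilon$.

Otherwise $[x,y]$ cuts $\Gamma$ into two closed curves in $E$ of length less than $L-\eta$. By induction they have majorizations $C_1,C_2\to N_\epsilon$. The arc of $\partial C_i$ that is mapped to $[x,y]$ has length $|x,y|$, and its ends are at least that far apart, so it is a segment. Gluing $C_1$ and $C_2$ along these segments gives a $\CAT(\kappa)$-space $Z$ and a $1$-Lipschitz map $Z\to N_\epsilon$. The remaining boundary arcs form a closed curve of length $L$ in $Z$ that is mapped to $\Gamma$. Majorize it in $Z$ and compose. This proves the claim.

Since $E$ is compact, $(E,d_E)$ is complete and geodesic. Apply the claim to a $d_E$-geodesic quadrilateral $x_1x_2x_3x_4$ of perimeter $<2D_\kappa$. We get points $\bar x_i\in M^2_\kappa$ with $|\bar x_i,\bar x_{i+1}|\le d_E(x_i,x_{i+1})$, such that any $x_i,x_j$ are joined in $N_\epsilon$ by a curve of length $\le|\bar x_i,\bar x_j|$. Let $\epsilon\to0$ and use the Arzel\`a--Ascoli theorem. In the limit $d_E(x_i,x_j)\le|\bar x_i,\bar x_j|$ for all $i,j$, with equality on the four sides. This is the four-point condition.
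\end{proof}

\begin{rem}\label{rem:glue}
Let $E_1,E_2\subset B$ be closed and $\CAT(\kappa)$ in their length metrics. If $E_1\cap E_2$ is a geodesic segment of $B$, then $E_1\cup E_2$ is $\CAT(\kappa)$ too. Indeed, the part of a curve between its first and last visits to the segment can be replaced by a subsegment, so the length metric of the union is the glued metric.
\end{rem}

\section{Thin sectors}\label{sec:sector}

\subsection{Intervals in metric spheres}
In this subsection all points lie on one sphere $S(p,t)$, $0<t\le R$, and are \emph{close}, meaning that their mutual distances are $O(\delta)t$.

\begin{defn}
The \emph{interval} $I(y,z)$ consists of $y$, $z$ and all other points $x\in S(p,t)$ with $\angle yxz\ge\pi/2$.
\end{defn}

By \eqref{eq:obtuse}, the points of $I(y,z)$ are again close to $y$ and $z$. By Lemmas \ref{lem:radial} and \ref{lem:perp}, every angle formed by close points is $\approx0$ or $\approx\pi$. So \eqref{eq:slope} and \eqref{eq:obtuse} give, for $x\in I(y,z)\setminus\{y,z\}$,
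\begin{equation}\label{eq:between}
\begin{gathered}
\angle yxz\approx\pi,\qquad \angle xyz\approx0,\\
|y,x|<|y,z|=(1+\tau)(|y,x|+|x,z|).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item $I(y,z)\subset I(y,w)\cup I(w,z)$ for all close $y,z,w$.
\item If $x\in I(y,z)$, then $I(y,x)\cap I(x,z)=\{x\}$ and $I(y,x)\cup I(x,z)=I(y,z)$.
\item For distinct $x,w\in I(y,z)$, the numbers $|y,w|-|y,x|$ and $|z,w|-|z,x|$ are nonzero and have opposite signs. The first is negative exactly when $w\in I(y,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a close point $x$ is in neither interval on the right, then $\angle yxw\approx0$ and $\angle wxz\approx0$. Hence $\angle yxz\approx0$.

(2) We may assume $x\ne y,z$. A point $w\ne x$ of both intervals would satisfy $\angle yxw\approx0$ and $\angle wxz\approx0$, contradicting $\angle yxz\approx\pi$. By (1), $I(y,x)\subset I(y,z)\cup I(z,x)$, so now $I(y,x)\subset I(y,z)$. The same holds for $I(x,z)$, and (1) gives the reverse inclusion.

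(3) By (2) and symmetry, we may assume $w\in I(y,x)$. Then $|y,w|<|y,x|$, so $x\notin I(y,w)$. By (1), $x\in I(w,z)$, and therefore $|z,x|<|z,w|$.
\end{proof}

\subsection{Decomposition of the ball}
On each of the finitely many circles in $\Sigma_p$, mark two points that are not vertices and make the angle $\pi$. For small $\delta$, there is a finite set $P\subset\Sigma_p$ that contains the marked points and no vertex, and that together with the vertices cuts $\Sigma_p$ into arcs of length between $\delta$ and $2\delta$.

The closures of the components of $\Sigma_p\setminus P$ are called \emph{pieces}. Each piece $T$ is an arc or a star with one vertex, and its set of ends is $\partial T=T\cap P$. A segment $[a,b]$ between two distinct ends of a piece is called \emph{elementary}. Its length lies in $[\delta,4\delta]$.

For each $a\in P$ fix a geodesic $\gamma_a$ from $p$ in the direction $a$, and write $a_t=\gamma_a(t)$. For $a,b\in P$ with $\angle(a,b)=O(\delta)$, put
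\[
I_t(a,b)=I(a_t,b_t),\qquad S_{ab}=\{p\}\cup\bigcup_{0<t\le R}I_t(a,b).
\]
The \emph{sector} $S_{ab}$ is compact, because angles are upper semicontinuous. By Lemma \ref{lem:tree}(1),
\begin{equation}\label{eq:abc}
S_{ab}\subset S_{ac}\cup S_{cb}.
\end{equation}

\begin{lem}\label{lem:decomp}
Let $0<t\le R/2$, and let $a,b\in P$ be distinct with $\angle(a,b)=O(\delta)$.
\begin{enumerate}
\item If $x\in I_t(a,b)$ and $|a_t,x|=\lambda|a_t,b_t|$, then $\up_p^x$ is within $\tau\delta$ of the point of $[a,b]$ at distance $\lambda\angle(a,b)$ from $a$.
\item For $c\in P$, we have $c_t\in I_t(a,b)$ if and only if $c\in[a,b]$.
\item The intervals $I_t$ of the elementary segments cover $S(p,t)$.
\item If $[a,b]$ and $[a',b']$ are elementary segments in different pieces, then $I_t(a,b)\cap I_t(a',b')=\{a_t,b_t\}\cap\{a'_t,b'_t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|p,x|$ and $|p,y|$ are both of the form $t(1+\tau\delta)$ and $\angle xpy=O(\delta)$, then \eqref{eq:cone} gives
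\begin{equation}\label{eq:arc}
|x,y|=t(\angle xpy+\tau\delta).
\end{equation}

(1) By \eqref{eq:between} and \eqref{eq:arc}, the distances from $\up_p^x$ to $a$ and $b$ are $\lambda\angle(a,b)$ and $(1-\lambda)\angle(a,b)$ up to $\tau\delta$. The assertion follows because small balls in $\Sigma_p$ are trees.

For (2) and (3) we use the following construction. Given distinct close points $y,x\in S(p,t)$, extend $[y,x]$ beyond $x$ to a point $z$ with $|x,z|\le4\delta t$. Lemma \ref{lem:radial}, applied to $(y,x)$ and then to $(y,z)$, gives $|p,z|=t(1+\tau\delta)$. So \eqref{eq:arc} applies to $z$. For $w\in S(p,t)$ close to $x$,
\begin{equation}\label{eq:extend}
|z,w|<\max\{|x,z|,|x,w|\}\ \Longrightarrow\ x\in I(y,w),
\end{equation}
since the hypothesis gives $\angle zxw<\pi/2$ by \eqref{eq:obtuse}.

(2) If $c\notin[a,b]$, its distance from $[a,b]$ is at least $\delta$, so $c_t\notin I_t(a,b)$ by (1). Now let $c$ be an interior point of $[a,b]$. Take $y=a_t$, $x=c_t$ and $|x,z|=\delta t/2$. By \eqref{eq:arc}, the distances from $\up_p^z$ to $c$ and $a$ are $\delta/2$ and $\angle(a,c)+\delta/2$ up to $\tau\delta$. The open $\delta$-neighborhood of $c$ is an arc in $[a,b]$, so $\up_p^z\in[c,b]$. Hence $|z,b_t|<|c_t,b_t|$ by \eqref{eq:arc}, and \eqref{eq:extend} applies with $w=b_t$.

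(3) Given $x\in S(p,t)$, choose $a\in P$ within $2\delta$ of $\up_p^x$. We may assume $x\ne a_t$. Take $y=a_t$ and $|x,z|=4\delta t$, and choose $b\in P$ within $2\delta$ of $\up_p^z$. Then $|z,b_t|<|x,z|$, so $x\in I_t(a,b)$. Divide $[a,b]$ into elementary segments and use \eqref{eq:abc}.

(4) Let $x$ be a common point. By (1), the two pieces $T,T'$ lie in a ball of radius $5\delta$, which is a tree. Let $c\in\partial T$ be the point of $T$ nearest to $T'$; it lies on every segment from $T$ to $T'$. By \eqref{eq:abc}, after renaming the ends, $x\in I_t(a,c)\cap I_t(c,a')$. Since $c_t\in I_t(a,a')$ by (2), Lemma \ref{lem:tree}(2) gives $x=c_t$. By (2) again, $c\in\{a,b\}\cap\{a',b'\}$.
\end{proof}

\subsection{Geometry of sectors}
For a set $A$ of at least two ends of one piece, put $E_A=\bigcup_{a,b\in A}S_{ab}$.

\begin{lem}\label{lem:convex}
If $x,y\in E_A$ and $|p,x|=|p,y|$, then $[x,y]\subset E_A$.
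\end{lem}

\begin{proof}
Let $x\ne y$ lie on $S(p,t)$. By Lemma \ref{lem:tree}(1), there are $a,b\in A$ with $x\in I(a_t,y)$ and $y\in I(x,b_t)$. Let $z$ be an interior point of $[x,y]$ and put $u=|p,z|\le t$. Since $\up_x^z=\up_x^y$ is vertical, \eqref{eq:slope} gives $|a_t,a_u|=t-u=\tau|x,z|$.

Either $x=a_t$ or $\angle a_txz\approx\pi$. In both cases $\angle a_tzx\approx0$ and $|a_t,z|\ge|x,z|$, by \eqref{eq:obtuse}. With \eqref{eq:small} we get $\angle a_uzx\approx0$. In the same way $\angle b_uzy\approx0$. Hence $\angle a_uzb_u\approx\pi$, that is, $z\in I_u(a,b)$.
\end{proof}

In the rest of this section, $[a,b]$ is an elementary segment of length $\omega$.

\begin{lem}\label{lem:local}
Let $x\in I_t(a,b)\setminus\{a_t,b_t\}$. For all $y\in S_{ab}\setminus\{x\}$ sufficiently near $x$, the slopes $m_q=m_q(x,y)$ satisfy
\[
m_{a_t}+m_{b_t}\approx0,\qquad m_p^2+m_{a_t}^2\approx1 .
\]
\end{lem}

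\begin{proof}
With $u=|p,y|$ we have $\angle a_uyb_u\approx\pi$. Since $|u-t|\le|x,y|$ is small compared with $|y,a_u|$ and $|y,b_u|$, \eqref{eq:small} gives $\angle a_tyb_t\approx\pi$. Lemma \ref{lem:slope} yields the first relation and $m_{a_t}\approx-\cos\angle a_txy$. The second relation now follows from Lemmas \ref{lem:radial} and \ref{lem:perp}.
\end{proof}

Assign to $x\in I_t(a,b)$ the point $\Phi(x)\in\R^2$ with polar coordinates
\[
(t,\theta)=\bigl(t,\ \omega|a_t,x|/|a_t,b_t|\bigr),
\]
and let $\Phi(p)$ be the origin.

\begin{prop}\label{prop:sector}
The map $\Phi$ is a homeomorphism from $S_{ab}\cap B(p,R/2)$ onto the Euclidean sector $\Omega=\{t\le R/2,\ 0\le\theta\le\omega\}$. Its inverse $\sigma_{ab}$ is $(1+\tau)$-Lipschitz.
\end{prop}

\begin{proof}
The map is continuous, and it is injective by Lemma \ref{lem:tree}(3). Let $0<t\le R/2$. The geodesics $[a_u,b_u]$, $t\le u\le2t$, lie in $S_{ab}$ by Lemma \ref{lem:convex}, so they define a continuous map $[t,2t]\times[0,1]\to S_{ab}\setminus\{p\}$. The radial coordinate is $\le t$ on the side $u=t$ and $\ge t$ on the opposite side. On the other two sides, $\theta=0$ and $\theta=\omega$. By the Poincar\'e--Miranda theorem, every $(t,\theta)$ with $0\le\theta\le\omega$ is attained. By compactness, $\Phi$ is a homeomorphism.

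Let $x=\sigma_{ab}(t,\theta)$ with $(t,\theta)$ interior to $\Omega$, and let $y=\sigma_{ab}(u,\theta')$ be sufficiently near $x$. For $q=y$ and $q=b_u$, we claim that
\[
|q,a_u|-|q,a_t|=\tau|u-t| .
\]
Indeed, $m_p(a_t,q)\approx0\approx m_p(a_u,q)$, so the directions to $q$ at $a_t$ and $a_u$ are vertical by Lemma \ref{lem:radial}. By Lemma \ref{lem:perp} they make angles $\approx\pi/2$ with both directions of $\gamma_a$, and \eqref{eq:slope} gives the claim. In the same way $|a_t,b_u|-|a_t,b_t|=\tau|u-t|$. Since $|a_t,b_t|=(1+\tau)t\omega$ by \eqref{eq:arc}, we obtain
\begin{align*}
|a_t,y|-|a_t,x|&=\frac{\theta'}{\omega}|a_u,b_u|-\frac{\theta}{\omega}|a_t,b_t|+\tau|u-t|\\
&=(1+\tau)\,t(\theta'-\theta)+\tau|u-t| .
\end{align*}
The second relation of Lemma \ref{lem:local} becomes
\[
|x,y|^2=(1+\tau)\bigl((u-t)^2+t^2(\theta'-\theta)^2\bigr).
\]
Thus the pointwise Lipschitz constant of $\sigma_{ab}$ is at most $1+\tau$ at every interior point of $\Omega$. As $\Omega$ is convex and $\sigma_{ab}$ is continuous, the bound holds globally.
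\end{proof}

In particular, $I_t(a,b)$ is an arc for $0<t\le R/2$. By Lemma \ref{lem:tree}(2) and (3),
\begin{equation}\label{eq:subarc}
\text{the subarc of $I_t(a,b)$ between $x$ and $y$ is $I(x,y)$.}
\end{equation}
So the intersection of two such arcs is an arc, a point or empty.

\section{Filling the ball by disks}\label{sec:fill}

Let $0<r\le R/3$. For a union $H\subset\Sigma_p$ of elementary segments, put
\[
E(H)=B(p,r)\cap\bigcup\{S_{ab}\mid [a,b]\subset H\text{ is elementary}\}.
\]
A circle in $\Sigma_p$ is \emph{isometric} if its length metric agrees with the path metric of $\Sigma_p$. A \emph{dumbbell} is a subgraph $C_1\cup J\cup C_2$, where either $C_1,C_2$ are disjoint circles and $J$ is an arc joining them and meeting them only in its ends, or $C_1,C_2$ are circles that meet in the single point $J$.

\begin{lem}\label{lem:cover}
The sets $E(G)$, where $G$ is an isometric circle or a dumbbell, cover $B(p,r)$.
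\end{lem}

\begin{proof}
Let $[a,b]$ be elementary. Continue it beyond $b$, without backtracking, until it first meets itself. Unless it has closed up at $a$, continue it beyond $a$ until it first meets what has been drawn. Since $[a,b]$ contains at most one vertex, the result is a dumbbell or contains a circle through $[a,b]$. So by Lemma \ref{lem:decomp}(3), the sets $E(G)$ of all circles and dumbbells cover $B(p,r)$.

If a circle $C$ is not isometric, there is an arc $\beta$ that meets $C$ only in its ends and is shorter than both arcs of $C$ between them. With these arcs it forms two circles $C',C''$ shorter than $C$. Applying \eqref{eq:abc} at the ends of $\beta$, we get $E(C)\subset E(C')\cup E(C'')$. There are finitely many circles, so induction on length removes the non-isometric ones.
\end{proof}

\begin{lem}\label{lem:cat}
If $G$ is a circle or a dumbbell, then $E(G)$ is $\CAT(\kappa)$ in its length metric.
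\end{lem}

\begin{proof}
Call the nonempty sets $G\cap T$, for pieces $T$, the \emph{parts} of $G$. We have $E(G\cap T)=E_A\cap B(p,r)$ with $A=G\cap\partial T$. By Proposition \ref{prop:sector}, Lemma \ref{lem:convex} and the convexity of $B(p,r)$, this set satisfies the hypotheses of Theorem \ref{thm:level} with $h=|p,\cdot\,|$. So it is $\CAT(\kappa)$.

Let $H,H'$ be unions of parts with no part in common. By Lemma \ref{lem:decomp}(4), $E(H)\cap E(H')$ consists of $p$ and the segments $\gamma_c([0,r])$, $c\in H\cap H'$. Adding one part at a time and using Remark \ref{rem:glue}, we see that $E(H)$ is $\CAT(\kappa)$ whenever $H$ is a tree.

From each circle of $G$, remove an open arc between its marked points $a,b$ that contains no branch point of $G$. A tree remains. Putting such an arc back amounts to gluing along $\gamma_a([0,r])\cup\gamma_b([0,r])$. This is a geodesic since $\angle(a,b)=\pi$, so Remark \ref{rem:glue} applies again.
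\end{proof}

Let $\zeta\colon\R/\ell\Z\to\Sigma_p$ be a locally injective closed path of unit speed. It is a concatenation of elementary segments, which divides $D^2(\ell;r)$ into Euclidean sectors. Define $f=f_\zeta\colon D^2(\ell;r)\to B(p,r)$ to be $\sigma_{ab}$ on the sector corresponding to $[a,b]$. These maps agree on common radii, so $f$ is $(1+\tau)$-Lipschitz. Since $|p,f(t,\theta)|=t$, it is proper and $f^{-1}(p)=\{O\}$. By Lemma \ref{lem:decomp}(1),
\begin{equation}\label{eq:dir}
\angle\bigl(\up_p^{f(t,\theta)},\zeta(\theta)\bigr)=\tau\delta .
\end{equation}

\begin{lem}\label{lem:bilip}
Let $d$ be the distance between $(t,\theta)$ and $(u,\theta')$ in $D^2(\ell;r)$, and $\varphi$ the distance between $\theta$ and $\theta'$ in $\R/\ell\Z$. If $\angle(\zeta(\theta),\zeta(\theta'))=\min\{\varphi,\pi\}$, then $|f(t,\theta),f(u,\theta')|\ge(1-\tau)d$.
\end{lem}

\begin{proof}
We may assume $0<t\le u$. Put $x=f(t,\theta)$, $y=f(u,\theta')$ and $z=f(u,\theta)$. If $\varphi\ge\delta$, then $d\ge u\sin\delta$, while $|x,y|=d+\tau\delta u$ by \eqref{eq:cone} and \eqref{eq:dir}. This gives the assertion.

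Let $\varphi<\delta$. If $\theta,\theta'$ belong to one sector, corresponding to $[a,b]$, then
\[
|z,y|\ge\bigl||a_u,z|-|a_u,y|\bigr|\ge(1-\tau)u\varphi .
\]
Otherwise they lie inside consecutive sectors, corresponding to $[a,b]$ and $[b,c]$. Then $b_u\in I_u(a,c)$ by Lemma \ref{lem:decomp}(2), so $\angle zb_uy\approx\pi$ by \eqref{eq:between}. Hence again $|z,y|\ge(1-\tau)(|z,b_u|+|b_u,y|)\ge(1-\tau)u\varphi$.

Next, $u-t\le|x,z|\le(1+\tau)(u-t)$. If $z\ne x,y$, Lemma \ref{lem:radial} gives $\angle pzx\approx0$ and $\angle pzy\approx\pi/2$, so $\angle xzy\approx\pi/2$. By \eqref{eq:hinge},
\[
|x,y|^2\ge(1-\tau)\bigl((u-t)^2+u^2\varphi^2\bigr)\ge(1-\tau)d^2 .
\]
This inequality also holds if $z=x$ or $z=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
We attach a map $f=f_\zeta$ with $\im f=E(G)$ to each of the finitely many graphs $G$ in Lemma \ref{lem:cover}. The images then cover $B(p,r)$, and Lemma \ref{lem:cat} gives (1).

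If $G$ is an isometric circle, let $\zeta$ run once around it. Then $\ell\ge2\pi$ and $\im f=E(G)$. Lemma \ref{lem:bilip} applies to all pairs of points, so $f$ is a $(1+\tau)$-bi-Lipschitz embedding.

If $G=C_1\cup J\cup C_2$ is a dumbbell, let $\zeta$ run twice around $C_1$, along $J$, twice around $C_2$, and back along $J$. Then $\ell\ge4\pi$. Lemma \ref{lem:bilip} applies whenever $\varphi\le\pi$, so $f$ is locally $(1+\tau)$-bi-Lipschitz away from $O$. Let $J'$ be the subpath of $\zeta$ from the last point $b\in P\cap C_1$ before $J$ to the first point $c\in P\cap C_2$ after it. Because of the double turns, $\zeta$ traverses every elementary segment of $C_1$, $J'$ and $C_2$. By \eqref{eq:abc},
\[
\im f=E(C_1)\cup E(J')\cup E(C_2)=E(G).
\]

Intersect the three sets in the middle with $S(p,r)$. By Lemma \ref{lem:decomp}(4) we obtain a circle $\Gamma_1$, an arc $\Lambda$ from $b_r$ to $c_r$, and a circle $\Gamma_2$. Their union is $f(\partial D^2(\ell;r))$. By the same lemma and \eqref{eq:subarc}, any two of them meet in an arc, a point or not at all. If $\Gamma_1\cap\Gamma_2=\emptyset$, the closure of $\Lambda\setminus(\Gamma_1\cup\Gamma_2)$ is therefore an arc joining the circles. If there is a point $x\in\Gamma_1\cap\Gamma_2$, then $J$ is a point and
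\[
\Lambda=I_r(b,c)\subset I(b_r,x)\cup I(x,c_r)\subset\Gamma_1\cup\Gamma_2 .
\]
So the boundary has the form required in (2).

By angle comparison, the map $x\mapsto\up_p^x$ from $S(p,r)$ to $\Sigma_p$ multiplies lengths by at most $1/\sn_\kappa(r)$. By \eqref{eq:dir} it takes $\Gamma_i$ to a loop homotopic to $C_i$, and such a loop has length $\ge2\pi$. Hence $\Gamma_i$ has length $\ge2\pi\sn_\kappa(r)$. This proves (2).

Finally, take small $\delta_n\to0$ with $R(\delta_n)$ decreasing to $0$. Put $r_0=R(\delta_1)/3$, and use $\delta=\delta_n$ when $R(\delta_{n+1})/3<r\le R(\delta_n)/3$. The bounds $1+\tau$ then give (3).
\end{proof}

\section{Structure of singular set}\label{sec:sing}

For three distinct ends $a,b,c$ of one piece, put $C_{abc}=S_{ab}\cap S_{bc}\cap S_{ca}$. The last assertion of Theorem \ref{thm:main} follows from the next two lemmas.

\begin{lem}\label{lem:curve}
For $0\le t\le R/2$, the set $C_{abc}$ meets $S(p,t)$ in exactly one point $g(t)$. The simple arc $g$ is $(1+\tau)$-Lipschitz.
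\end{lem}

\begin{proof}
Let $t>0$. The arc $I_t(a,b)$ is covered by the closed sets $I_t(a,c)\ni a_t$ and $I_t(c,b)\ni b_t$. So the three intervals have a common point. Suppose they had two, $x$ and $y$. By Lemma \ref{lem:tree}(3), the three numbers $|q,y|-|q,x|$, $q\in\{a_t,b_t,c_t\}$, would have pairwise opposite signs, which is impossible. Thus $g$ is well defined, and it is continuous since $C_{abc}$ is compact.

By Lemma \ref{lem:decomp}(2), $g(t)\notin\{a_t,b_t,c_t\}$. Apply Lemma \ref{lem:local} in the three sectors to $x=g(t)$ and $y=g(u)$, with $u$ near $t$. The pairwise sums of $m_{a_t},m_{b_t},m_{c_t}$ are $\approx0$, so $m_{a_t}\approx0$ and $m_p^2\approx1$. That is, $|g(t),g(u)|=(1+\tau)|u-t|$. This holds near every $t>0$, so $g$ is $(1+\tau)$-Lipschitz.
\end{proof}

\begin{lem}\label{lem:sing}
A point $x$ with $|p,x|<R/2$ belongs to $\mathcal S(X)$ if and only if it lies on some $C_{abc}$.
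\end{lem}

\begin{proof}
Let $x\in C_{abc}\setminus\{p\}$. As just seen, $x$ is an interior point of each of the three disks given by $\sigma_{ab},\sigma_{bc},\sigma_{ca}$. If $x$ had a disk neighborhood, then by invariance of domain each of them would contain a neighborhood of $x$. So would their intersection, which is an arc. Hence $x\in\mathcal S(X)$.

Now let $x\ne p$ lie on no $C_{abc}$. By Lemma \ref{lem:decomp}(3), $x\in S_{ab}$ for distinct ends $a,b$ of a piece $T$. For any other end $c$ of $T$, the point $x$ misses one of the closed sets $S_{ac},S_{bc}$. Since $S_{ac}\subset S_{ab}\cup S_{bc}$, in either case $S_{ac}\subset S_{ab}$ near $x$. So $E_{\partial T}=\bigcup_{c\in\partial T}S_{ac}$ coincides with $S_{ab}$ near $x$.

If $x\notin\gamma_a\cup\gamma_b$, then $x$ lies in no sector of another piece by Lemma \ref{lem:decomp}(4), so $S_{ab}$ is a neighborhood of $x$. If, say, $x\in\gamma_a$, the only other piece whose sectors contain $x$ is the second piece $T'$ with end $a$. Choose $b'\in\partial T'\setminus\{a\}$ and apply the preceding paragraph to $T'$. Then $S_{ab}\cup S_{ab'}$ is a neighborhood of $x$, and it consists of two sectors meeting exactly along $\gamma_a$. In both cases $x$ has a disk neighborhood by Proposition \ref{prop:sector}.

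It remains to consider $p$. If $\Sigma_p$ has a vertex, then $p$ lies on some $C_{abc}$, and $p\in\mathcal S(X)$ because $\mathcal S(X)$ is closed. Otherwise $\Sigma_p$ is a circle, there is no $C_{abc}$, and $B(p,r)$ is a disk by Section \ref{sec:fill}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, Amer. Math. Soc., 2024; arXiv:1903.08539.

\bibitem{AZ} A. D. Alexandrov and V. A. Zalgaller, \emph{Intrinsic geometry of surfaces}, Transl. Math. Monogr. 15, Amer. Math. Soc., 1967.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{BB} Yu. D. Burago and S. V. Buyalo, \emph{Metrics of upper bounded curvature on $2$-polyhedra. II}, St. Petersburg Math. J. 10 (1999), 619--650.

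\bibitem{Kl} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{LN} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. 29 (2019), 295--342; arXiv:1804.05189.

\bibitem{LS} A. Lytchak and S. Stadler, \emph{Curvature bounds of subsets in dimension two}, J. Differential Geom. 127 (2024); arXiv:2105.00726.

\bibitem{Na} K. Nagano, \emph{Wall singularity of spaces with an upper curvature bound}, preprint, 2026, arXiv:2601.22673.

\bibitem{NSY} K. Nagano, T. Shioya and T. Yamaguchi, \emph{Two-dimensional metric spaces with curvature bounded above, I}, Geom. Topol. 28 (2024), 3023--3093; arXiv:2102.00623.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

\bibitem{Ri} R. Ricks, \emph{Closed subsets of a $\CAT(0)$ $2$-complex are intrinsically $\CAT(0)$}, arXiv:1909.00048.

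\end{thebibliography}

\end{document}
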